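\documentclass[12pt]{amsart}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Proj}{Proj}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{The size of the coefficients in containments of symbolic powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
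Harbourne and Huneke asked whether the ideal $I$ of a finite set of points in $\PP^N$ satisfies $I^{(r(m+N-1))}\subseteq \m^{cr}(I^{(m)})^r$ with $c=N-1$. We determine, up to absolute constants and for all $N$ and $m$, the best $c$ that works for every set of points and all large $r$. It lies between $\frac{N^2}{19(m+N)}-\frac13$ and $\frac{52N^2}{m+N}+4$. Thus it is proportional to $N$ as long as $m=O(N)$, and bounded independently of $N$ once $m\geq N^2$. We also prove the containment with the full conjectured exponent, in characteristic zero or large characteristic, for homogeneous ideals with F-pure quotient when $m=1$ and for symbolic F-split ideals when $m$ is arbitrary.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Our starting point is a criterion of Grifo, Huneke and Mukundan \cite[Corollary 2.8]{GHM}. It deduces the stable Harbourne conjecture for an ideal of points from a containment of symbolic powers in ordinary powers whose coefficients lie in a linearly growing power of the maximal ideal. This paper studies how fast that power can be made to grow. The standing prediction is the following.

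\begin{question}[Harbourne--Huneke]\label{HHquestion}
Let $R=k[x_0,\dots,x_N]$, let $\m=(x_0,\dots,x_N)$, and let $I$ be a homogeneous radical ideal of big height $h$. Is
\begin{equation}\label{HH}
I^{(r(m+h-1))}\subseteq \m^{r(h-1)}\left(I^{(m)}\right)^r
\end{equation}
for all $m,r\geq 1$?
\end{question}

Here $I^{(a)}=\bigcap_P (P^aR_P\cap R)$, where $P$ runs over the minimal primes of $I$, and the big height is the largest height of such a prime. For points in $\PP^N$, where $h=N$, this is \cite[Question 4.2.3]{HaHu}, and the case $m=1$ is part of \cite[Conjecture 2.1]{HaHu}. For radical ideals in general it is \cite[Question 3.1]{BGHN}.

With the factor $\m^{r(h-1)}$ omitted, \eqref{HH} is a theorem of Ein, Lazarsfeld and Smith \cite{ELS} and of Hochster and Huneke \cite{HoHu}. The factor was proposed to explain the inequalities conjectured by Chudnovsky and Demailly, which follow from \eqref{HH} on comparing initial degrees. Those inequalities were proved this year by H\`a and Sivakumar \cite{HS}; see also \cite{DH,PS}. The containment itself is known for squarefree monomial ideals \cite{CEHH}, for star configurations and generic determinantal ideals \cite{BGHN}, and, when $m=1$, for general points \cite{BN,Mal}.

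For arbitrary points, the best coefficient in the literature is due to Bisui, H\`a and Mahato. Besides settling the stable Harbourne conjecture, they prove \cite[Theorem 1.5]{BHM} that
\begin{equation}\label{BHM}
I^{(r(m+h-1))}\subseteq \m^{r}\left(I^{(m)}\right)^r \qquad\text{for all } m,r\geq 1
\end{equation}
whenever $h\geq 2$ and $k$ has characteristic zero. We introduce an invariant to locate the truth between \eqref{BHM} and \eqref{HH}.

\begin{definition}
Fix an algebraically closed field $k$ and integers $N\geq 2$, $m\geq 1$. Let $\gamma(N,m)$ be the supremum of the real numbers $c\geq 0$ such that the ideal $I$ of every nonempty finite set of points in $\PP^N$ satisfies
$$I^{(r(m+N-1))}\subseteq \m^{\lfloor cr\rfloor}\left(I^{(m)}\right)^r\qquad\text{for all } r\gg 0.$$
\end{definition}

A single point shows that $\gamma(N,m)\leq N-1$, and Question \ref{HHquestion} predicts equality. Our main result, Theorem \ref{main}, is that in every characteristic
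$$\frac{N^2}{19(m+N)}-\frac13\ \leq\ \gamma(N,m)\ \leq\ \frac{52N^2}{m+N}+4 .$$
So the prediction has the right order of magnitude in $N$ exactly when $m=O(N)$. Beyond that range the best exponent decays like $N^2/m$. For $m\geq N^2$, the exponent in \eqref{BHM} cannot be improved by more than an absolute constant.

Section \ref{frobenius} collects what we need about Frobenius powers. Section \ref{lower} proves the lower bound. We compute in two ways the valuation of the determinant of multiplication by a form on $R$, viewed as a module over its subring of $q$-th powers.

Section \ref{upper} proves the upper bound. The points that we use lie on four linear spaces of codimension two, and the element violating the containment is a product of quadrics.

In Section \ref{fpure} we show that mild singularities restore the full exponent $h-1$, for every $r$. In characteristic zero or large characteristic, Theorem \ref{fpure theorem} and Corollary \ref{fpure zero} give $I^{(hr)}\subseteq \m^{(h-1)r}I^r$ when $R/I$ is F-pure, or of dense F-pure type. This is the class for which Grifo and Huneke proved Harbourne's conjecture \cite{GH}. For symbolic F-split ideals we obtain \eqref{HH} for each $m$.

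We do not settle the case $m=1$ of Question \ref{HHquestion} for arbitrary points. There our lower bound gives only a fixed fraction of the conjectured exponent, and only for large $N$ and $r$.

\section{Frobenius powers}\label{frobenius}

Throughout, $k$ is a perfect field, and it is algebraically closed whenever we discuss points. Ideals denoted by $I$ are homogeneous, radical, nonzero and proper.

The Hasse derivatives $\partial^\alpha$ are defined by $f(x+y)=\sum_\alpha \partial^\alpha f(x)\,y^\alpha$. Since $\partial^\alpha$ is a differential operator of order $|\alpha|$, we have $\partial^\alpha I^{(a)}\subseteq I^{(a-|\alpha|)}$. In particular, a nonzero form in $I^{(a)}$ has degree at least $a$. If $I$ is an ideal of points, then $f\in I^{(a)}$ if and only if $\partial^\alpha f\in I$ for all $|\alpha|<a$.

Suppose that $k$ has characteristic $p>0$, and let $q$ be a power of $p$. The ring $R$ is free of rank $n=q^{N+1}$ over $R^q$. Any forms $g_1,\dots,g_n$ whose images are a $k$-basis of $R/\m^{[q]}$ are a free basis, and $\sum f_i^qg_i$ lies in the Frobenius power $L^{[q]}$ of an ideal $L$ if and only if every $f_i$ lies in $L$. For the monomial basis we write
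\begin{equation}\label{roots}
f=\sum_{\alpha\in\{0,\dots,q-1\}^{N+1}} f_\alpha^q\,x^\alpha .
\end{equation}
If $f$ is a form of degree $D$, then each nonzero $f_\alpha$ is a form of degree $(D-|\alpha|)/q$.

The next lemma is the pigeonhole argument of \cite{HoHu}.

\begin{lemma}\label{pigeonhole}
If $I$ has big height $h$, then $I^{((m+h-1)q)}\subseteq (I^{(m)})^{[q]}$.
\end{lemma}

\begin{proof}
By flatness of Frobenius, the associated primes of $(I^{(m)})^{[q]}$ are the minimal primes $P$ of $I$, so we may localize at one of them. The ideal $PR_P$ is generated by $h$ elements $y_i$. If $\sum a_i\geq (m+h-1)q$, then $\sum\lfloor a_i/q\rfloor>m-1$, and so $\prod y_i^{a_i}\in (P^m)^{[q]}R_P$.
\end{proof}

\begin{remark}\label{descent}
In characteristic zero we use reduction modulo $p$, as in \cite[Section 4]{HoHu}. The ideal $I$ and any finite list of its symbolic powers can be defined over a finitely generated $\mathbb Z$-subalgebra of $k$. After inverting one element of this algebra, the fibers of $I$ are radical of the same big height, and the listed ideals specialize to the corresponding symbolic powers. By generic freeness we can also arrange that a given noncontainment between products of these ideals and powers of $\m$ persists in every fiber. It is therefore enough to check such a containment on a dense set of closed fibers.
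\end{remark}

We also use two facts about a nonzero proper ideal $L\subseteq R$; see \cite[Chapters 10 and 13]{SH}. First, $f\in\overline{L^i}$ if and only if $v(f)\geq i\,v(L)$ for each of the finitely many Rees valuations $v$ of $L$. These are discrete valuations of the fraction field, nonnegative on $R$ and positive on $L$. Second, the Brian\c con--Skoda theorem gives $\overline{L^{i+N}}\subseteq L^i$ for all $i\geq 1$.

\section{Coefficients for arbitrary points}\label{lower}

This section proves the lower bound on $\gamma(N,m)$. The work is in the valuative inequality of Theorem \ref{valuative}, from which the containment follows in Corollary \ref{lower bound}. We fix a nonempty finite set $Z\subseteq\PP^N$ with ideal $I$, and we put
$$\nu=m+N-1,\qquad K=I^{(m)},\qquad c_0=\frac{N^2}{19(m+N)},\qquad c_1=c_0-\frac13 .$$

Our first lemma bounds the minors of a power of a matrix in terms of the entries of a higher power. The convexity behind it is the one that appears for the F-signature of a hypersurface pair in \cite{BST}.

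\begin{lemma}\label{minors}
Let $A$ be an $n\times n$ matrix over a discrete valuation ring $V$, and let $0\leq j\leq b$ be integers with $b\geq1$. Suppose that every entry of $A^b$ has value at least $\theta$, where $\theta\geq 0$ is real. Then every $l\times l$ minor of $A^j$ has value at least
$$\theta\left(l-n\left(1-\frac jb\right)\right).$$
\end{lemma}

\begin{proof}
We may assume that the second factor is positive, and then that $\theta$ is an integer. Let $\pi$ be a uniformizer and $Q=(V/\pi^\theta)^n$, so that $A^bQ=0$. The matrix $A$ maps $A^iQ/A^{i+1}Q$ onto $A^{i+1}Q/A^{i+2}Q$. Hence the lengths of these modules for $0\leq i<b$ form a nonincreasing sequence with sum $n\theta$, and
$$\len(A^jQ)\leq n\theta\left(1-\frac jb\right).$$
Let $\delta_1\leq\dots\leq\delta_n\leq\infty$ be the values of the diagonal entries in the Smith normal form of $A^j$. Then
$$\len(A^jQ)=\sum_{i=1}^n\max\{\theta-\delta_i,0\}\geq l\theta-(\delta_1+\dots+\delta_l).$$
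Since every $l\times l$ minor has value at least $\delta_1+\dots+\delta_l$, the lemma follows.
\end{proof}

The second lemma lets us discard most of the points, as in Chudnovsky's argument in the plane \cite[Proposition 3.1]{HaHu}.

\begin{lemma}\label{few points}
For every $t\geq 0$ there is a subset of $Z$ with at most $\binom{t+N}{N}$ points whose ideal $J$ satisfies $(J^{(m)})_i=K_i$ for all $i\leq t$.
\end{lemma}

\begin{proof}
Since $\dim_k R_t=\binom{t+N}{N}$, there is a subset of this size or less with $J_t=I_t$. Multiplying by powers of a linear form that vanishes at no point of $Z$, we get $J_i=I_i$ for all $i\leq t$. Now apply this to the derivatives of order less than $m$ of a form of degree at most $t$.
\end{proof}

\begin{theorem}\label{valuative}
Assume that $c_1>0$. Let $v$ be a discrete valuation of the fraction field of $R$ that is nonnegative on $R$, and let $F\in I^{(a)}$ be a nonzero form, where $a\geq1$. Then
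\begin{equation}\label{valuative inequality}
\frac{\nu}{a}\,v(F)\ \geq\ v(K)+c_1\,v(\m).
\end{equation}
\end{theorem}

\begin{proof}
We first reduce to positive characteristic. Write $c_1=\lambda/\mu$ with $\lambda,\mu$ positive integers, and let $L=\m^\lambda K^\mu$. If the theorem holds in characteristic $p$, then there
$$I^{(\mu\nu i)}\subseteq \overline{L^i}\subseteq L^{i-N}\qquad\text{for all } i>N.$$
By Remark \ref{descent}, $I^{(\mu\nu i)}\subseteq L^{i-N}$ in characteristic zero as well. Thus $F^{\mu\nu i}\in L^{ai-N}$. Taking values and letting $i\to\infty$ gives \eqref{valuative inequality}.

From now on $k$ has characteristic $p$. Let $D=\deg F\geq a$, and set
$$d=\frac{\nu D}{a},\qquad u=\frac{\nu}{a}\,v(F),\qquad \varepsilon=v(\m),\qquad \beta=1-\frac{c_0}{d}.$$
We have $d\geq\nu\geq N>c_0$, so $0<\beta<1$. We also have $u\geq\varepsilon d$. Let $t=\lfloor d\rfloor+N+1$, and let $J\supseteq I$ be the ideal given by Lemma \ref{few points}. For a power $q$ of $p$, put
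$$n=q^{N+1},\qquad b=\left\lceil\frac{\nu q}{a}\right\rceil,\qquad j=\lfloor\beta b\rfloor,\qquad \mathfrak c=J^{((b-j)a)},\qquad l=\len\frac{R}{\mathfrak c+\m^{[q]}}.$$
As $q\to\infty$ we have $bD/q\to d$ and $jD/q\to\beta d$. We take $q$ large enough that $jD/q<d$.

\smallskip
\emph{Step 1: $l$ is a small fraction of $n$.}
The ring $R/\mathfrak c$ is Cohen--Macaulay of dimension one, and $\m^{[q]}$ contains the $q$-th power of a linear nonzerodivisor on it. So $l$ is at most $q$ times its multiplicity, which gives
$$l\leq q\binom{t+N}{N}\binom{(b-j)a+N-1}{N}.$$
Here $(b-j)a/q\to c_0\nu/d$. By the inequality of arithmetic and geometric means, $N!\binom{t+N}{N}\leq \left(d+\frac32(N+1)\right)^N$. Since $d\geq\nu$,
$$\frac{\nu}{d}\left(d+\frac32(N+1)\right)\leq \nu+\frac32(N+1)\leq\frac52(m+N).$$
Using Stirling's bound $(N!)^2\geq 2\pi N(N/e)^{2N}$, we obtain
$$\limsup_{q\to\infty}\frac ln\ \leq\ \frac{1}{(N!)^2}\left(\frac52\,c_0(m+N)\right)^N\leq\ \frac{1}{2\pi N}\left(\frac{5e^2}{38}\right)^N<\ \frac1{6N}.$$
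Passing to a subsequence, we may assume that $l/n\to\eta$ with $0\leq\eta\leq\frac1{6N}$. Since $c_0+N+1\leq 2N$, it follows that
\begin{equation}\label{sigma}
\sigma:=(1-\eta)c_0-\eta(N+1)\ \geq\ c_1>0 .
\end{equation}

\smallskip
\emph{Step 2: the matrix of multiplication by $F$.}
Choose forms $g_1,\dots,g_n$ whose images are a basis of $R/\m^{[q]}$, with $g_1,\dots,g_{n-l}\in\mathfrak c$. Their degrees are less than $(N+1)q$. Define an $n\times n$ matrix $M$ over $R$ by
$$Fg_s=\sum_i (M_{is})^q\,g_i .$$
For $w\geq1$, the matrix power $M^w$ describes multiplication by $F^w$ in the same way. Its $(i,s)$ entry is zero or a form of degree
\begin{equation}\label{entry degree}
\frac{wD+\deg g_s-\deg g_i}{q}.
\end{equation}
The matrix $M^q$ is $F$ times the identity, so $(\det M)^q=F^n$ and $\det M=F^{n/q}$. We make two observations.
\begin{enumerate}
\item[(a)] \emph{All entries of $M^b$ lie in the ideal generated by the forms of degree at most $bD/q$ in $K$.} Indeed, $F^b\in I^{(\nu q)}\subseteq K^{[q]}$ by Lemma \ref{pigeonhole}. By \eqref{roots}, $F^b$ lies in the Frobenius power of the stated ideal, and hence so does every $F^bg_s$.
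\item[(b)] \emph{All entries in the first $n-l$ columns of $M^j$ lie in $K$.} For $s\leq n-l$ we have $F^jg_s\in J^{(ab)}\subseteq (J^{(m)})^{[q]}$, so these entries lie in $J^{(m)}$. By \eqref{entry degree} their degrees are less than $d+N+1$, hence at most $t$. So they lie in $K$ by the choice of $J$.
\end{enumerate}

\smallskip
\emph{Step 3: the value of the determinant.}
After renumbering the variables, $v(x_0)=\varepsilon$. The substitution $x_i\mapsto x_i/x_0$ is a ring homomorphism from $R$ to the valuation ring of $v$, and it lowers the value of a form of degree $w$ by $\varepsilon w$. Let $A$ be the image of $M$. By (a), the entries of $A^b$ have value at least
$$\theta_q=\max\{0,\ v(K)-\varepsilon bD/q\}.$$
Let $\Delta$ be a nonzero $l\times l$ minor of $M^j$. By \eqref{entry degree}, it is a form of degree at least $l(jD/q-N-1)$. Applying Lemma \ref{minors} to the corresponding minor of $A^j$, we get
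$$v(\Delta)\ \geq\ \varepsilon l\left(\frac{jD}{q}-N-1\right)+\theta_q\left(l-n\left(1-\frac jb\right)\right).$$
Now take the Laplace expansion of $\det M^j=F^{jn/q}$ along the first $n-l$ columns. By (b), each term is an element of $K^{n-l}$ times an $l\times l$ minor. Therefore
$$\frac{jn}{q}\,v(F)\ \geq\ (n-l)\,v(K)+\varepsilon l\left(\frac{jD}{q}-N-1\right)+\theta_q\left(l-n\left(1-\frac jb\right)\right).$$
Divide by $n$ and let $q\to\infty$. With $\theta=\max\{0,v(K)-\varepsilon d\}$, the result is
\begin{equation}\label{limit}
\beta u\ \geq\ (1-\eta)\,v(K)+\varepsilon\eta(\beta d-N-1)+\theta(\eta-1+\beta).
\end{equation}

Suppose that $v(K)\geq\varepsilon d$. Substituting $\theta=v(K)-\varepsilon d$ and $(1-\beta)d=c_0$, the right side of \eqref{limit} becomes $\beta v(K)+\varepsilon\sigma$. Hence $u\geq v(K)+\varepsilon\sigma/\beta\geq v(K)+\varepsilon\sigma$.

Suppose instead that $v(K)<\varepsilon d$, so that $\theta=0$. Adding the inequality $(1-\beta)u\geq(1-\beta)\varepsilon d=\varepsilon c_0$ to \eqref{limit} gives
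$$u\ \geq\ (1-\eta)\,v(K)+\eta\varepsilon d+\varepsilon\sigma\ \geq\ v(K)+\varepsilon\sigma .$$
In both cases \eqref{sigma} completes the proof.
\end{proof}

We pass from valuations to containments through Rees valuations, as in \cite{DFMS,BHM}.

\begin{corollary}\label{lower bound}
Let $I$ be the ideal of a finite set of points in $\PP^N$. If $0\leq c<\frac{N^2}{19(m+N)}-\frac13$, then
$$I^{(r(m+N-1))}\subseteq\m^{\lceil cr\rceil}\left(I^{(m)}\right)^r\qquad\text{for all } r\gg0 .$$
\end{corollary}

\begin{proof}
After increasing $c$, we may assume that $c=\lambda/\mu$ with $\lambda,\mu$ positive integers. Let $L=\m^\lambda K^\mu$, and let $v$ be a Rees valuation of $L$. We claim that there is a number $\tau_v>v(L)/\mu$ such that $v(I^{(r\nu)})\geq r\tau_v$ for all $r$.

If $v(\m)>0$, then $\tau_v=v(K)+c_1v(\m)$ works by Theorem \ref{valuative}. If $v(\m)=0$, then the center of $v$ contains $I$ and is not $\m$. At such a prime $I$ is a complete intersection, so its symbolic and ordinary powers agree. We may then take $\tau_v=\nu\, v(I)>m\,v(I)=v(L)/\mu$.

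There are only finitely many Rees valuations. So for $r\gg0$ all of them satisfy $v(I^{(r\nu)})\geq(\lceil r/\mu\rceil+N)\,v(L)$, and
$$I^{(r\nu)}\subseteq\overline{L^{\lceil r/\mu\rceil+N}}\subseteq L^{\lceil r/\mu\rceil}\subseteq \m^{\lceil cr\rceil}K^r .$$
\end{proof}

\section{Points with small coefficients}\label{upper}

We now construct points showing that the decay in $m$ in Corollary \ref{lower bound} is unavoidable. Since Demailly's inequality is true, initial degrees in $R$ cannot detect this. We use initial degrees modulo two linear forms instead.

The building blocks are star configurations on a quadric. For star configurations in projective space, the following lemma is the familiar computation of the initial degree \cite[Lemma 2.4.2]{BoH}.

\begin{lemma}\label{star}
Let $T$ be a standard graded Cohen--Macaulay $k$-algebra of dimension $n+1$. Let $L_1,\dots,L_s$ be linear forms, with $s>n\geq0$, any $n+1$ of which are a system of parameters. If a form $g$ of degree at most $s-n$ lies in every ideal generated by $n$ of the $L_j$, then $g=0$.
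\end{lemma}

\begin{proof}
For $n=0$ this is the hypothesis. For $n\geq 1$, induction applied to $T/(L_j)$ shows that $g\in(L_j)$ for every $j$. Any two of the $L_j$ form a regular sequence, so $g\in(L_1\cdots L_s)$. As $\deg g<s$, we get $g=0$.
\end{proof}

Let $N\geq5$ and $m\geq1$, and put
$$n=N-2,\qquad s=m+13n .$$
Give six of the variables of $R$ the names $u_1,u_2,y,w_1,w_2,z$. Choose general linear forms $\ell_1,\dots,\ell_s\in R$, and set
$$A_j=u_1u_2+y\ell_j,\qquad B_j=w_1w_2+z\ell_j,\qquad F=\prod_{j=1}^sA_jB_j .$$
Our points will lie on the four linear spaces
\begin{equation}\label{four}
V(u_1,y),\qquad V(u_2,y),\qquad V(w_1,z),\qquad V(w_2,z).
\end{equation}

Consider the first of these, $W=V(u_1,y)\cong\PP^n$, with coordinate ring $S=R/(u_1,y)$. Let
$$T=S[\xi]/(\xi z-w_1w_2)\ \cong\ S\left[\frac{w_1w_2}{z}\right].$$
This is a standard graded Cohen--Macaulay domain of dimension $n+1$. It contains $S$, and $T[1/z]=S[1/z]$. The elements $L_j=\xi+\ell_j=B_j/z$ define general hyperplane sections of the quadric $\Proj T\subseteq\PP^{n+1}$. Hence any $n+1$ of them are a system of parameters, and any $n$ of them cut out two reduced points at which $zu_2\neq0$. The ideal generated by $n$ of them is unmixed, and so it is radical.

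Since $z\neq0$ at all these points, we may regard them as points of $W$. Call the resulting set $Z_W$. By Lemma \ref{star},
\begin{equation}\label{dense}
\text{no nonzero form in $T$ of degree at most $m+12n$ vanishes on $Z_W$.}
\end{equation}
We define sets on the other three spaces in \eqref{four} in the same way, exchanging $u_1$ with $u_2$, or $(u_1,u_2,y)$ with $(w_1,w_2,z)$, or both. Let $Z$ be the union of the four sets, and let $I$ be its ideal.

At a point of $Z_W$, all $s$ of the $A_j$ vanish, and so do $n$ of the $B_j$. By symmetry,
\begin{equation}\label{F}
F\in I^{(s+n)},\qquad \deg F=4s,\qquad F\equiv(u_1u_2w_1w_2)^s \pmod{(y,z)} .
\end{equation}

\begin{proposition}\label{degree bound}
We have $I^{(m)}\subseteq (y,z)+\m^{4m}$.
\end{proposition}

\begin{proof}
Suppose that $G\in I^{(m)}$ is a form of degree less than $4m$ and that $G\notin(y,z)$. Put $e=\max\{0,m-4n\}$.

We first show that $G\in(u_1,y)^e$. Write $G=\sum u_1^iy^jG_{ij}$, where the $G_{ij}$ are forms in the remaining variables, viewed as elements of $S$. Let $J\subseteq S$ be the ideal of $Z_W$. Since $Z_W\subseteq W$, we have $G_{ij}\in J^{(m-i-j)}$ for $i+j<m$. If $i+j<e$, then $G_{ij}\in J^{(4n)}$, and $J^{(4n)}\subseteq J^4$ by \cite{ELS,HoHu}. By \eqref{dense}, the ideal $J^4$ has no nonzero forms of degree less than $4m$. So $G_{ij}=0$, as required.

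The same argument applies to each space in \eqref{four}. In particular,
\begin{equation}\label{order}
G\in (w_1,z)^e\cap(w_2,z)^e=(w_1w_2,z)^e .
\end{equation}

Next we set $y=0$. The resulting form is nonzero and divisible by $(u_1u_2)^e$, so we can write
$$G|_{y=0}=u_1^{a}u_2^{e}H,\qquad\text{where } a\geq e \text{ and } u_1\nmid H .$$
We claim that $a\geq m$. Assume that $a<m$. The form $G|_{y=0}$ vanishes to order at least $m$ at each point of $Z_W$, and $u_2$ does not vanish there. So the nonzero form $\overline H=H|_{u_1=0}\in S$ vanishes on $Z_W$. The ideal in \eqref{order} is generated by monomials in $w_1,w_2,z$, so it also contains $\overline H$. Therefore $\overline H/z^e$ is a nonzero element of $T$ that vanishes on $Z_W$. Its degree is
$$\deg G-a-2e\ <\ 4m-3e\ \leq\ m+12n ,$$
which contradicts \eqref{dense}. This proves the claim.

Thus $u_1^m$ divides the nonzero form $G|_{y=z=0}$. By symmetry so do $u_2^m$, $w_1^m$ and $w_2^m$. This is impossible, because $\deg G<4m$.
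\end{proof}

\begin{theorem}\label{upper bound}
Let $N\geq5$, $m\geq1$ and $n=N-2$, and let $I$ be the ideal constructed above. If
$$c>4+\frac{4n(13n-1)}{m+14n},$$
then $I^{(r(m+N-1))}\nsubseteq\m^{\lfloor cr\rfloor}(I^{(m)})^r$ for all $r\gg0$.
\end{theorem}

\begin{proof}
Let $\nu=m+N-1=m+n+1$ and $b=\lceil r\nu/(s+n)\rceil$. By \eqref{F}, the form $F^b$ has degree $4sb$, lies in $I^{(r\nu)}$, and does not lie in $(y,z)$. By Proposition \ref{degree bound},
$$\m^{\lfloor cr\rfloor}\left(I^{(m)}\right)^r\subseteq(y,z)+\m^{\lfloor cr\rfloor+4mr}.$$
So the containment for $r$ forces $4sb\geq\lfloor cr\rfloor+4mr$. If it holds for infinitely many $r$, then
$$c\ \leq\ \frac{4s\nu}{s+n}-4m\ =\ 4+4n\left(1-\frac{\nu}{s+n}\right)=\ 4+\frac{4n(13n-1)}{m+14n},$$
contrary to the assumption on $c$.
\end{proof}

Putting the two bounds together gives our main result.

\begin{theorem}\label{main}
Over any algebraically closed field, and for all $N\geq2$ and $m\geq1$,
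$$\frac{N^2}{19(m+N)}-\frac13\ \leq\ \gamma(N,m)\ \leq\ \frac{52N^2}{m+N}+4 .$$
In characteristic zero,
$$\frac1{27}\left(1+\frac{N^2}{m+N}\right)\ \leq\ \gamma(N,m)\ \leq\ 52\left(1+\frac{N^2}{m+N}\right).$$
\end{theorem}

\begin{proof}
The first lower bound is Corollary \ref{lower bound}, together with $\gamma(N,m)\geq0$ from \cite{ELS,HoHu}. For $N\geq5$ the upper bound follows from Theorem \ref{upper bound}, since $n\leq N\leq14n$. For $N\leq4$ it follows from $\gamma(N,m)\leq N-1$.

In characteristic zero, \eqref{BHM} gives $\gamma=\gamma(N,m)\geq1$. Hence
$$1+\frac{N^2}{m+N}\leq 19\gamma+\frac{22}{3}\leq27\gamma .$$
\end{proof}

\begin{remark}
By Theorem \ref{upper bound}, the containment \eqref{HH} fails for all large $r$, for suitable points, as soon as $N\geq6$ and $m\geq312N$. If $m\geq52N^2$, it fails even with $\m^{5r}$ in place of $\m^{(N-1)r}$, however large $N$ is. We have not tried to optimize any of the constants.
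\end{remark}

\section{The full exponent for F-pure and symbolic F-split ideals}\label{fpure}

In this section $I$ is a homogeneous radical ideal of big height $h$, in any dimension. We show that a Frobenius splitting compatible with $I$ yields the exponent $h-1$ predicted by Question \ref{HHquestion}. Frobenius arguments were used to control initial degrees in \cite{HS,DH,PS}. The splitting lets us control all the forms $f_\alpha$ in \eqref{roots}, and not only those of least degree.

Let $k$ have characteristic $p$. A \emph{$q$-splitting} is an additive map $\phi\colon R\to R$ with $\phi(g^qf)=g\,\phi(f)$ and $\phi(1)=1$. We call it \emph{graded} if it maps $R_{qi}$ to $R_i$ and kills the forms of degree not divisible by $q$.

The ring $R/I$ is F-pure if and only if some $p$-splitting satisfies $\phi(I)\subseteq I$; see \cite{Fed}. Following De Stefani, Monta\~no and N\'u\~nez-Betancourt \cite{DMN}, the ideal $I$ is \emph{symbolic F-split} if some $p$-splitting satisfies $\phi(I^{(ip+1)})\subseteq I^{(i+1)}$ for all $i\geq0$. In either case we may replace $\phi$ by its graded component and then iterate it. So if $R/I$ is F-pure and $m=1$, or if $I$ is symbolic F-split and $m$ is arbitrary, then for every $q$ there is a graded $q$-splitting with
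\begin{equation}\label{split}
\phi\left(I^{((m-1)q+1)}\right)\subseteq I^{(m)} .
\end{equation}

\begin{proposition}\label{low degree}
Suppose that a graded $q$-splitting $\phi$ satisfies \eqref{split}. Let $f\in I^{(a)}$ be a nonzero form of degree $D<pq$, where $a\geq(m+h-1)q$, and let $t$ be an integer with
$$D-a<(t-m+1)q .$$
Then $f\in L^{[q]}$, where $L$ is generated by the forms of degree at most $t$ in $I^{(m)}$.
\end{proposition}

\begin{proof}
Note that $t\geq m$, since $D\geq a$. Write $f$ as in \eqref{roots}. We show that each nonzero $f_\alpha$ lies in $L$, by induction on its degree $i=(D-|\alpha|)/q<p$. By Lemma \ref{pigeonhole} we have $f_\alpha\in I^{(m)}$, which settles the case $i\leq t$.

Let $i>t$, and let $\delta$ be a multi-index with $|\delta|=i-t$. Taking the coefficient of $y^{\alpha+q\delta}$ in $f(x+y)=\sum_\beta f_\beta(x+y)^q(x+y)^\beta$ gives
$$\partial^{\alpha+q\delta}f=\sum_{\beta\geq\alpha}\binom{\beta}{\alpha}\,(\partial^\delta f_\beta)^q\,x^{\beta-\alpha},$$
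where $\beta\geq\alpha$ is meant componentwise. The order of this derivative is $D-tq$. So it is a form of degree $tq$ in $I^{(a-D+tq)}\subseteq I^{((m-1)q+1)}$. By \eqref{split}, its image under $\phi$ is a form of degree $t$ in $I^{(m)}$. That is,
\begin{equation}\label{relation}
\sum_{\beta\geq\alpha}c_\beta\,\partial^\delta f_\beta\in L,\qquad\text{where } c_\beta=\binom\beta\alpha\phi(x^{\beta-\alpha}).
\end{equation}
The $c_\beta$ do not depend on $\delta$, and $c_\alpha=1$.

Every form $g$ satisfies Euler's identity $\sum_{|\delta|=w}x^\delta\partial^\delta g=\binom{\deg g}{w}g$. Multiplying \eqref{relation} by $x^\delta$ and summing over $\delta$, we find that $L$ contains
$$\binom{i}{i-t}f_\alpha+\bigl(\text{an $R$-linear combination of the $f_\beta$ with $\beta\geq\alpha$, $\beta\neq\alpha$}\bigr).$$
These $f_\beta$ have smaller degree than $f_\alpha$, so they lie in $L$ by induction. The binomial coefficient is nonzero in $k$, because $i<p$. Hence $f_\alpha\in L$.
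\end{proof}

\begin{theorem}\label{fpure theorem}
Let $k$ be a perfect field of characteristic $p$, and let $I\subseteq R$ be a homogeneous radical ideal of big height $h$. Assume either that $R/I$ is F-pure and $m=1$, or that $I$ is symbolic F-split and $m\geq1$. If $I^{(m)}$ is generated in degrees at most $\omega$ and $p\geq\omega+h-1$, then
$$I^{(r(m+h-1))}\subseteq\m^{r(h-1)}\left(I^{(m)}\right)^r\qquad\text{for all } r\geq1 .$$
\end{theorem}

\begin{proof}
Let $\nu=m+h-1$, and let $F\in I^{(r\nu)}$ be a nonzero form. Put
$$E=\deg F-r\nu\geq0,\qquad t=\left\lfloor\frac Er\right\rfloor+m,$$
and let $L$ be generated by the forms of degree at most $t$ in $I^{(m)}$. For a power $q$ of $p$, let $b=\lceil q/r\rceil$. Then $F^b\in I^{(a)}$ with $a=br\nu\geq\nu q$.

We claim that $F^b\in L^{[q]}$ for all large $q$. If $t\geq\omega$, then $L=I^{(m)}$ and this is Lemma \ref{pigeonhole}. If $t<\omega$, then
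$$\frac Er<t-m+1\qquad\text{and}\qquad\frac{\deg F}{r}=\frac Er+\nu<t+h\leq p .$$
Since $b/q\to1/r$, we have $bE<(t-m+1)q$ and $b\deg F<pq$ for large $q$. So the claim follows from Proposition \ref{low degree}.

As $br\leq q+r$, we get $F^rF^q\in(L^r)^{[q]}$ for all large $q$. Ideals of a regular ring are tightly closed, so $F\in L^r$. Finally, $L^r$ is generated in degrees at most $rt$, and $\deg F-rt\geq r\nu-rm=r(h-1)$. Therefore $F\in\m^{r(h-1)}L^r\subseteq\m^{r(h-1)}(I^{(m)})^r$.
\end{proof}

\begin{corollary}\label{fpure zero}
Let $k$ have characteristic zero, and let $I\subseteq R$ be a homogeneous radical ideal of big height $h$.
\begin{enumerate}
\item If $R/I$ has dense F-pure type, then $I^{(hr)}\subseteq\m^{(h-1)r}I^r$ for all $r\geq1$.
\item If $I$ is symbolic F-split on a dense set of closed fibers of a model over a finitely generated $\mathbb Z$-algebra, then \eqref{HH} holds for all $m,r\geq1$.
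\end{enumerate}
\end{corollary}

\begin{proof}
Fix $m$ and $r$, and choose a model as in Remark \ref{descent}. The generating degrees of the fibers of $I^{(m)}$ are bounded. After inverting finitely many primes, Theorem \ref{fpure theorem} applies on a dense set of closed fibers, which is enough.
\end{proof}

\begin{example}
Part (1) applies to the ideal of every projectively normal toric variety and of every Schubert variety in a Grassmannian. Part (2) applies to the ideals of minors of generic, symmetric and Hankel matrices and to generic Pfaffian ideals, all of which are symbolic F-split by \cite{DMN}. For generic matrices this recovers the result of \cite{BGHN} in characteristic zero.
\end{example}

\end{document}
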